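\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rc}{R_{\mathrm{cr}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\title{Exact Asymptotics of Random Binning at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

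\begin{document}
\maketitle

\begin{abstract}
We study the symbol error probability of finite--temperature decoding for Slepian--Wolf random binning, whose exponent was found by Merhav. We determine the probability itself, within a factor $1+o(1)$, for memoryless sources on finite alphabets, throughout the rate--temperature plane and on its phase boundaries. The only exception concerns lattice sources at a null set of rates, where we obtain the exact order and explicit bounds on the constant. The result yields a corrected phase diagram: the optimal exponent persists up to a rate--dependent temperature strictly above one. Finally, we show that the same asymptotics hold for almost all individual codes, up to a sharp rate threshold.
\end{abstract}

\section{Introduction}

Slepian and Wolf \cite{SW} showed that a source can be compressed to its conditional entropy even if only the decoder sees the side information. Gallager \cite{G76} derived the error exponent $E_r(R)$ of random binning at rate $R$, and better exponents at high rates were obtained in \cite{CK,OH}. Merhav \cite{M} brought the finite--temperature decoder of Ruj\'an \cite{Ru} into this setting. This decoder decides on each symbol after raising the posterior to a power $\beta$, the inverse temperature. The main theorem of \cite{M} gives the exponent $E(R,\beta)$ of its symbol error probability $P_b$ as a minimization over types. Later work has treated stochastic likelihood decoders \cite{M17}, typical Slepian--Wolf codes \cite{TM}, and rate--dependent tilting of decoding metrics \cite{MCY}, all on the exponential scale.

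Finer results are known for the word error probability of random channel codes. After contributions by Dobrushin \cite{Do}, Gallager \cite{G73}, Altu\u{g} and Wagner \cite{AW}, and Scarlett {\it et al.}\ \cite{SMG}, Honda \cite{H15,H17} determined this probability within a factor $1+o(1)$ under maximum likelihood decoding. That analysis concerns the best competitor of the true word. A finite--temperature decoder compares sums over exponentially many competitors, so one needs the law of a partition function conditioned on a rare event. We know of no earlier evaluation of its error probability beyond the exponent.

This paper provides such an evaluation. First, we find the exact asymptotics of $P_b$ in the whole ferromagnetic phase, where $E(R,\beta)>0$. Three mechanisms of error appear: a single competitor, a Poisson cloud of competitors with stable or semi--stable total weight, and a bulk of individually negligible competitors. Below the critical rate, the power of the block length in $P_b$ jumps at the transition between the last two.

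Secondly, we obtain the exponent in a one--parameter form and locate its phase transition at a point $\beta^*(R)<1$. The discussion following Theorem 1 of \cite{M} places this transition at $\beta=1$ and asserts a strict loss for $\beta<1$. That assertion needs to be corrected, although the theorem itself stands.

Next, we evaluate $P_b$ in the paramagnetic and glassy phases, where the exponent is zero. Finally, we find the rate up to which the error probability of a single random code is asymptotically equal to the ensemble average. Related concentration results for channel codes appear in \cite{CFX,TCFG}.

Two ideas are borrowed. From Honda we take the joint treatment of a tilted information density and its derivative, by a limit theorem that is local in one coordinate only. Stable limits of partition functions are due to Bovier, Kurkova and L\"owe \cite{BKL} for the random energy model. Kabluchko \cite{K09,K10} treated sums of random products, including the semi--stable lattice case. Lemmas 3 and 4 below are counterparts of these results for a random bin.

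Section 2 contains the setting and the probabilistic tools. Section 3 describes the phase boundaries and the partition function. Section 4 states and proves the main theorem, and Section 5 contains the extensions.

\section{Notation Conventions, Problem Setting and Background}

\subsection{Notation Conventions}

Bold letters denote $N$--vectors, logarithms are natural, $\calI$ is the indicator function, and $\bE[Z;\calE]=\bE[Z\calI(\calE)]$. We write $a_N\sim b_N$ if $a_N/b_N\to1$, and $a_N\asymp b_N$ if the ratio stays between two positive constants. The constants $c,C>0$ do not depend on $N$ and may change from line to line. The standard normal distribution function is $\Phi$, and $\Gamma$ is Euler's function. A closed subgroup $\HH\ne\{0\}$ of $\mathbb R$ is either $\mathbb R$ or $h\mathbb Z$ with $h>0$. Accordingly, $m_\HH$ denotes Lebesgue measure or $h$ times counting measure.

\subsection{Problem Setting and Objectives}

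The pairs $(X_i,Y_i)$, $1\le i\le N$, are i.i.d.\ with law $P$ on a finite set $\calX\times\calY$. We assume that $P(y)>0$ for all $y$ and that $H=H(X|Y)>0$. Put $\calX_y=\{x:P(x|y)>0\}$. All sums run over the support of $P$.

Fix $R>0$ and $0<\beta<\infty$. The encoder $f$ assigns each $\bx$, independently and uniformly, to one of $M=\lceil e^{NR}\rceil$ bins. Given $\by$ and $f(\bx)$, the decoder outputs
\begin{equation}
\hat x_1=\arg\max_{a}\sum_{\bx':\ f(\bx')=f(\bx),\ x_1'=a}P^\beta(\bx',\by),
\end{equation}
with ties broken uniformly at random. Our object is $P_b=\Pr\{\hat X_1\ne X_1\}$, averaged over $f$. In \cite{M} ties count as errors, which changes $P_b$ by a factor of at most two.

Let $\GG$ be the closed group generated by the numbers $\ln[P(a|y)/P(b|y)]$, with $a,b\in\calX_y$, $y\in\calY$. We call the source {\it non--lattice} if $\GG=\mathbb R$, {\it lattice} if $\GG=h\mathbb Z$, and {\it singular} if $\GG=\{0\}$. Singular sources are treated in Subsection 5.2. Everywhere else the source is non--singular, and $m=m_\GG$.

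\subsection{Background: Sums of Independent Random Variables}

For independent random variables $Z_i$ we use the following facts.
\begin{enumerate}
\item[(F1)] If the $Z_i$ are uniformly bounded and their sum has variance at least $cN$, then the sum falls in any unit interval with probability at most $C/\sqrt N$ (by the Berry--Esseen theorem).
\item[(F2)] If $\bE Z_i=0$ and $1\le r\le2$, then $\bE|\sum Z_i|^r\le2\sum\bE|Z_i|^r$ \cite{BE}.
\item[(F3)] The sum falls in any unit interval with probability at most $C(\sum\bE\min\{1,\tilde Z_i^2\})^{-1/2}$, where $\tilde Z_i$ is the difference of two independent copies of $Z_i$ \cite[Chap.\ III]{Pe}.
\end{enumerate}
We also need a mixed local and central limit theorem (cf.\ \cite[Lemma 1]{H17}).

\begin{lemma}
Let $(Z_i,Z_i')$, $i\le N$, be independent centered vectors. Suppose each has one of finitely many fixed, finitely supported laws, whose relative frequencies converge to positive limits. Let $\Sigma$ be the limiting average covariance matrix, with $\sigma^2=\Sigma_{11}>0$. Let $\HH$ be the closed group generated by the differences of two values of the same $Z_i$. Suppose that $\sum Z_i-c_N\in\HH$ and $c_N/\sqrt N\to a$. Then
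\begin{equation}
\sigma\sqrt{2\pi N}\;\bE F\Big(\sum Z_i-c_N,\frac{\sum Z_i'}{\sqrt N}\Big)\to e^{-a^2/2\sigma^2}\int\bE F(u,\zeta)\,m_\HH(du),
\end{equation}
where $\zeta$ is Gaussian with mean $a\Sigma_{12}/\sigma^2$ and variance $\Sigma_{22}-\Sigma_{12}^2/\sigma^2\ge0$. Here $F$ is any bounded function that vanishes for large $|u|$ and is continuous almost everywhere for the limit measure.
\end{lemma}

\noindent{\it Proof.} We follow the Fourier method of \cite[Chap.\ 10]{Br}. Let $\HH=\mathbb R$, and first take $F(u,u')=\varphi(u)e^{izu'}$, where $\varphi$ is continuous and integrable and $\hat\varphi$ has compact support. If $\phi_i$ are the joint characteristic functions, the expectation equals
\[
\frac1{2\pi}\int\hat\varphi(r)e^{-irc_N}\prod_i\phi_i(r,z/\sqrt N)\,dr .
\]
For each $r\ne0$, one of the laws has $|\phi_i(r,0)|<1$. By compactness, the range $|r|\ge\delta$ contributes an exponentially small amount. For $|r|\le\delta$ with $\delta$ small, the product has modulus at most $Ce^{-cNr^2}$. After rescaling $r$ by $\sqrt N$, dominated convergence gives the claimed Gaussian integral.

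Apply this to $\varphi(u)=\varphi_0(u)e^{iru}$ for all real $r$, where $\varphi_0(u)=(\sin^2u+\sin^2(\sqrt2u))/u^2>0$. By L\'evy's continuity theorem, the rescaled laws weighted by $\varphi_0$ converge weakly, which is the claim. If $\HH=h\mathbb Z$, take $\varphi$ to be the indicator of a point and integrate over $|r|\le\pi/h$. \eop

\section{Phase Diagram and the Partition Function of a Bin}

\subsection{Phase Boundaries}

For $s>0$ and $\theta\ge0$, define
\begin{align*}
\Lambda_y(s)&=\ln\sum_xP^s(x|y), & Q_s(x|y)&=P^s(x|y)e^{-\Lambda_y(s)},\\
\ell_s(x,y)&=-\ln Q_s(x|y), & d_s(x,y)&=\partial_s\ell_s(x,y)=\Lambda_y'(s)-\ln P(x|y),\\
K(\theta,s)&=\ln\bE e^{\theta\ell_s(X,Y)}, & P_{\theta,s}(x,y)&=P(x,y)e^{\theta\ell_s(x,y)-K(\theta,s)}.
\end{align*}
The function $\Psi(s)=\bE\ell_s(X,Y)$ is strictly convex, with minimum $H$ at $s=1$. The ferromagnetic phase of \cite{M} is the region $R>\Psi(\min\{\beta,1\})$.

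For $\theta s<1$ we have $P_{\theta,s}(x|y)=Q_{1-\theta s}(x|y)$, and so
\begin{equation}\label{drift}
\bE_{\theta,s}\,d_s=\bE_{\theta,s}[\Lambda_Y'(s)-\Lambda_Y'(1-\theta s)],\qquad \partial_sK=\theta\,\bE_{\theta,s}\,d_s .
\end{equation}
Both quantities vanish at $s=1/(1+\theta)$. Hence Gallager's function $E_0(\theta)=K(\theta,1/(1+\theta))$ has derivative $(\partial_\theta K)(\theta,1/(1+\theta))$. This function is strictly convex, since it equals $\ln\sum_yP(y)e^{(1+\theta)\Lambda_y(1/(1+\theta))}$, where each exponent is convex in $\theta$ and at least one is strictly convex. Its derivative increases from $H$ to $R_\infty=\max_y\ln|\calX_y|$. Put
\[
E_r(R)=\max_{0\le\theta\le1}[\theta R-E_0(\theta)],\qquad \Rc=E_0'(1).
\]

For $H<R<R_\infty$, let $\rho$ solve $E_0'(\rho)=R$, and put $s_R=1/(1+\rho)$. For $0<s\le s_R$, define the {\it bulk exponent}
\begin{equation}
E_b(R,s)=\sup_{\theta\ge0}[\theta R-K(\theta,s)].
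\end{equation}
It vanishes if $\Psi(s)\ge R$. Otherwise, $\partial_\theta K(0,s)<R\le E_0'(1/s-1)=\partial_\theta K(1/s-1,s)$. The supremum is then attained at a unique $\theta_s\in(0,1/s-1]$, and the right endpoint occurs only for $s=s_R$. By (\ref{drift}),
\begin{equation}\label{sign}
\bE_{\theta_s,s}\,\ell_s=R,\qquad \bE_{\theta_s,s}\,d_s<0\ \text{ if }s<s_R,\qquad \bE_{\theta_s,s}\,d_s=0\ \text{ if }s=s_R .
\end{equation}
Thus $E_b(R,\cdot)$ is continuous, and it is strictly increasing wherever it is positive. Its last value is $E_b(R,s_R)=\rho R-E_0(\rho)$, which equals $E_r(R)$ for $R\le\Rc$ and exceeds it for $R>\Rc$. Define
\begin{equation}
\beta^*=\beta^*(R)=\inf\{s\in(0,s_R]:\ E_b(R,s)\ge E_r(R)\},
\end{equation}
and set $\beta^*=0$ for $R\ge R_\infty$. Then $\beta^*=s_R\in[1/2,1)$ for $H<R\le\Rc$, and $\beta^*<s_R<1/2$ for $\Rc<R<R_\infty$.

\subsection{The Partition Function}

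Fix $(\bx,\by)$. A {\it competitor} is a vector $\bx'\ne\bx$ with $P(\bx'|\by)>0$. Its {\it weight} is $e^{\beta t}$, where $t=t(\bx')=\ln[P(\bx'|\by)/P(\bx|\by)]$. Each competitor lies in the bin of $\bx$ independently with probability $1/M$. Let $W_a$ be the total weight of those in the bin that begin with the letter $a$. The $W_a$ are independent, and the decoder maximizes $W_a+\calI\{a=x_1\}$. Let $p=p(\bx,\by)$ be its conditional error probability. An error requires $\sum_aW_a\ge1$. Put
\[
U_s=\sum_i\ell_s(x_i,y_i)-\ln M,\qquad D_s=\sum_id_s(x_i,y_i).
\]
Let $\bE_s$ refer to $\bX'$ drawn from $\prod_iQ_s(\cdot|y_i)$. For every function $\varphi$,
\begin{equation}\label{tilt}
\frac1M\sum_{\bx':\,x_1'=a}\varphi(t(\bx'))=e^{U_s}\bE_s[e^{-st}\varphi(t);X_1'=a],
\end{equation}
where the sum may include $\bx'=\bx$. Under $\bE_s$, the variable $t\in\GG$ is a sum of independent terms, with mean $D_s$ and variance $V_s=\sum_i\Lambda_{y_i}''(s)$.

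Call $\by$ {\it regular} if every letter occurs in it at least $c_0N$ times. We take $c_0>0$ so small that irregular vectors have exponentially small probability under $P$ and under the finitely many tilted laws used for the given $(R,\beta)$. Put $\omega=N^{-1/2}$ for regular $\by$, and $\omega=1$ otherwise. By (\ref{tilt}) and (F1), for all real $j$,
\begin{equation}\label{count}
\frac1M\,\big|\{\bx':\ j\le t(\bx')\le j+1\}\big|\le C\omega e^{U_s-sj}.
\end{equation}

\begin{lemma}
Fix $0<s\le\beta$, $\gamma>0$, $k\ge1$ and $0<\eta\le1$. Call a competitor heavy if its weight exceeds $\eta/k$, and light otherwise. The expected number of heavy competitors in the bin is at most $C\omega e^{U_\gamma}$. The light ones in the bin have total weight at least $\eta$ with probability at most $Ce^{kU_s}$. Moreover,
\begin{align}
p&\le C\min\{1,e^{kU_s}\}+C\min\{1,\omega e^{U_\gamma}\},\label{p1}\\
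p&\le C\min\{1,\omega e^{U_s}\}\qquad\text{if }s<\beta.\label{p2}
\end{align}
\end{lemma}

\noindent{\it Proof.} For the first claim, sum (\ref{count}) with $\gamma$ in place of $s$. Since $e^{\beta t}\le e^{st}$ for $t\le0$, the light total has mean at most $e^{U_s}$. Chernoff's bound for summands in $[0,\eta/k]$ bounds its tail at $\eta$ by $(e^{1+U_s}/\eta)^k$. These two claims imply (\ref{p1}). For (\ref{p2}), apply (\ref{count}) to
$p\le\bE\min\{1,\sum_aW_a\}\le M^{-1}\sum_{\bx'}\min\{1,e^{\beta t}\}$. \eop

For $0<s<\beta$, let $L_a(\lambda)$, $a\in\calX$, be independent non--negative variables with
\begin{equation}\label{levy}
\bE e^{-rL_a(\lambda)}=\exp\Big\{-\lambda\int(1-e^{-re^{\beta t}})e^{-st}\,m(dt)\Big\},\qquad r\ge0 .
\end{equation}
For $\lambda>0$ the L\'evy measure is infinite, so $L_a(\lambda)$ has no atoms \cite[Theorem 27.4]{Sa}.

\begin{lemma}
Let $0<s<\beta$. Consider pairs $(\bx,\by)$ with $(x_1,y_1)$ fixed, such that the type of $\by$ converges to a strictly positive law. Put $v=\lim V_s/N$ and $b_N=\sqrt{2\pi Nv}$. Suppose that $t_N\in\GG$ satisfy $U_s-st_N-\ln b_N\to z$ and $(D_s-t_N)/\sqrt N\to\xi$. Then $(e^{-\beta t_N}W_a)_a$ converges in law to $(L_a(\lambda Q_s(a|y_1)))_a$, where $\lambda=e^{z-\xi^2/2v}$.
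\end{lemma}

\noindent{\it Proof.} Put $\varphi(t)=1-e^{-re^{\beta t}}$. By independence and (\ref{tilt}),
\[
-\ln\bE\exp\{-re^{-\beta t_N}W_a\}=(1+o(1))\,e^{U_s-st_N}\bE_s[e^{-s(t-t_N)}\varphi(t-t_N);X_1'=a]+O(1/M).
\]
The function $e^{-st}\varphi(t)$ decays exponentially in both directions, so (F1) allows us to truncate it. Condition on $X_1'=a$ and apply Lemma 1 to the other coordinates. The limit is $\lambda Q_s(a|y_1)\int e^{-st}\varphi(t)\,m(dt)$, as in (\ref{levy}). \eop

\begin{lemma}
Put $\Phi_N=\Phi\big((U_\beta/\beta-D_\beta)/\sqrt{V_\beta}\big)$. Uniformly over pairs with regular $\by$,
\[
e^{-U_\beta}W_a-Q_\beta(a|y_1)\Phi_N\to0\quad\text{in probability}.
\]
Also, for all pairs and $1\le r\le2$,
\begin{equation}\label{moment}
|\bE W_a-e^{U_\beta}Q_\beta(a|y_1)|\le1/M,\qquad \bE|W_a-\bE W_a|^r\le4e^{U_{r\beta}}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} By (\ref{count}), the bin contains a competitor of weight above $e^{U_\beta}/\ln N$ with probability $O(\ln N/\sqrt N)$. The other competitors contribute to $e^{-U_\beta}W_a$ a variable of variance at most $1/\ln N$. By (\ref{tilt}) and the Berry--Esseen theorem, its mean is $Q_\beta(a|y_1)\Phi_N+o(1)$. Here the term $\bx'=\bx$ contributes at most $\prod_iQ_\beta(x_i|y_i)\le e^{-cN}$. Finally, (\ref{moment}) follows from (\ref{tilt}) and (F2). \eop

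\section{Performance Evaluation}

Each of the three mechanisms of error has its own pair $(\theta,s)$. Given this pair, write $P^*=P_{\theta,s}$ and
\[
\sigma^2=\Var^*\ell_s,\qquad v=\bE^*\Lambda_Y''(s),\qquad b_N=\sqrt{2\pi Nv},\qquad \tau^2=\Var^*d_s-\frac{\Cov^*(d_s,\ell_s)^2}{\sigma^2}.
\]
Both $\sigma$ and $v$ are positive. Let $\xi$ be centered Gaussian with variance $\tau^2$. Let $\HH$ be the closed group generated by the differences of values of $\ell_s$, and let $\mu_N$ be the translate of $m_\HH$ that carries $U_s$. Since $\HH\supseteq s\GG$, the measure $\mu_N$ is Lebesgue measure for every non--lattice source.

\medskip\noindent
1. {\it The stable term.} For $H<R<\Rc$ and $\beta>s_R$, take $(\theta,s)=(\rho,s_R)$. With an empty maximum read as zero, put
\begin{align}
F_{xy}(\lambda)&=\Pr\Big\{\max_{a\ne x}L_a(\lambda Q_s(a|y))>1+L_x(\lambda Q_s(x|y))\Big\},\label{Fxy}\\
S_N&=\frac{e^{-NE_r(R)}}{\sigma\sqrt{2\pi N}}\sum_{x,y}P^*(x,y)\int e^{-\rho u}\,\bE F_{xy}\big(e^{u-\xi^2/2v}/b_N\big)\,\mu_N(du).
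\end{align}
2. {\it The single--competitor term.} For $R\ge\Rc$, take $(\theta,s)=(1,1/2)$ and define $P^\circ(x,x',y)=P_{1,1/2}(x,y)Q_{1/2}(x'|y)$. Let $\kappa=2$ if $\GG=\mathbb R$, and $\kappa=\frac h2\coth\frac h4$ if $\GG=h\mathbb Z$. Let $\chi=1$ for $R>\Rc$, and $\chi=1/2$ for $R=\Rc$. Put
\begin{equation}
A_N=\frac{\chi\,\kappa\,P^\circ\{X\ne X'\}}{\sqrt{4\pi Nv}}\,e^{-NE_r(R)}.
\end{equation}
3. {\it The bulk term.} For $\beta\le\beta^*$ and $R>\Psi(\beta)$, take $(\theta,s)=(\theta_\beta,\beta)$. Let $\Theta=1$ if $\beta<s_R$, and $\Theta=\Phi(\xi/\sqrt v)$ if $\beta=s_R$. With $\Delta_{xy}=\max_aQ_\beta(a|y)-Q_\beta(x|y)$, put
\begin{equation}
B_N(\epsilon)=\frac{e^{-NE_b(R,\beta)}}{\sigma\sqrt{2\pi N}}\sum_{x,y}P^*(x,y)\int e^{-\theta u}\Pr\{e^u\Theta\Delta_{xy}>1+\epsilon\}\,\mu_N(du).
\end{equation}

\begin{theorem}
Let the source be non--singular and let $R>\Psi(\min\{\beta,1\})$. Then
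\begin{equation}
P_b\sim\begin{cases}
S_N & \beta>\beta^*,\ R<\Rc,\\
A_N & \beta>\beta^*,\ R\ge\Rc,\\
A_N+B_N & \beta=\beta^*,\ R\ge\Rc,\\
B_N & \beta<\beta^*,\ \text{ or }\ \beta=\beta^*,\ R<\Rc .
\end{cases}
\end{equation}
Here $B_N=B_N(0)$ if $\mu_N$ is Lebesgue measure or $\Theta$ is not constant. Otherwise, $B_N$ is a number between $B_N(\epsilon_N)$ and $B_N(-\epsilon_N)$, where $\epsilon_N\to0$, and one may take $\epsilon_N=N^{-2}$ if $\beta<s_R$.
\end{theorem}

The function $F_{xy}$ is continuous, is positive when $|\calX_y|\ge2$, and is at most $C\min\{1,\lambda\}$ by (\ref{levy}). Also, some $\Delta_{xy}$ is positive. Hence, for every non--singular source and everywhere in the ferromagnetic phase,
\begin{equation}\label{order}
P_b\asymp\begin{cases}
N^{-1/2}e^{-NE_b(R,\beta)} & \beta\le\beta^*,\\
N^{-(1+\rho)/2}e^{-NE_r(R)} & \beta>\beta^*,\ R<\Rc,\\
N^{-1/2}e^{-NE_r(R)} & \beta>\beta^*,\ R\ge\Rc .
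\end{cases}
\end{equation}
In particular, for $R>H$ the exponent $E(R,\beta)$ of \cite{M} equals $E_r(R)$ if and only if $\beta\ge\beta^*(R)$. It has no transition at $\beta=1$.

For $R\ge\Rc$, the term $A_N$ does not depend on $\beta$. Every decoder with $\beta>\beta^*$ is then as good as the optimal one, $\beta=1$, even in the leading constant. For $R<\Rc$, a wrong temperature costs only a bounded factor while $\beta>\beta^*$. It costs a factor of order $N^{\rho/2}$ at $\beta=\beta^*$, and an exponential factor for $\beta<\beta^*$.

\medskip\noindent{\it Remark 1.} For non--lattice sources the integrals can be evaluated. Put $\alpha=s/\beta$, and let $\Omega_a$ be i.i.d.\ stable variables with $\bE e^{-r\Omega_a}=e^{-r^\alpha}$. By (\ref{levy}), $L_a(\lambda)$ is distributed as $[\lambda\Gamma(1-\alpha)/s]^{1/\alpha}\Omega_a$. With $J_{xy}=\max_aQ_s^{1/\alpha}(a|y)\Omega_a-Q_s^{1/\alpha}(x|y)\Omega_x$, we get
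\begin{align}
S_N&=\frac{[(1+\rho)\Gamma(1-\alpha)]^\rho\sum_{x,y}P^*(x,y)\,\bE J_{xy}^{\alpha\rho}}{\rho\,\sigma\,v^{\rho/2}\sqrt{1+\rho\tau^2/v}}\cdot\frac{e^{-NE_r(R)}}{(2\pi N)^{(1+\rho)/2}},\\
B_N&=\frac{\bE\Theta^\theta\sum_{x,y}P^*(x,y)\Delta_{xy}^\theta}{\theta\sigma}\cdot\frac{e^{-NE_b(R,\beta)}}{\sqrt{2\pi N}} .
\end{align}
For binary $\calX$ and $q=Q_s(x|y)$, the moment formula for strictly stable laws \cite[Sect.\ 2.6]{Zo} gives
\[
\bE J_{xy}^{\alpha\rho}=\frac{\Gamma(1-\rho)\Gamma(\alpha\rho)}{\pi}\,\mathrm{Im}\big[q+(1-q)e^{i\pi\alpha}\big]^\rho .
\]

\noindent{\it Remark 2.} Theorem 1 leaves the constant undetermined only if $\Theta$ is constant and an atom of $\mu_N$ nearly coincides with a threshold $-\ln(\Theta\Delta_{xy})$. We do not resolve these coincidences. They never occur for non--lattice sources. For a lattice source and fixed $\beta<s_R$, they require $NR$ to lie within $O(N^{-2})$ of finitely many translates of $\HH$, which do not depend on $R$. In a compact interval, such rates have measure $O(N^{-2})$. Also, $\beta=s_R$ for at most one rate. By the Borel--Cantelli lemma, for every source and every $\beta$ one may take $B_N=B_N(0)$ for almost every $R$.

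\medskip\noindent{\it Example 1.} For the doubly symmetric binary source with crossover probability $0.1$, we have $h=\ln9$, $H\approx0.325$ and $\Rc\approx0.562$. For all $R>\Rc$ and $\beta>\beta^*$, and in particular for all $\beta\ge1/2$,
\[
P_b\sim\frac{\sqrt3}{4\sqrt{\pi N}}\,(1.6)^Ne^{-NR}.
\]

\medskip\noindent{\it Proof of Theorem 1.} For every event $\calE$ determined by $(\bX,\bY)$,
\begin{equation}\label{cm}
\bE[p;\calE]=e^{NK(\theta,s)}M^{-\theta}\,\bE^*[e^{-\theta U_s}p;\calE],
\end{equation}
and $M^{-\theta}\sim e^{-N\theta R}$. For every $k>\theta$,
\begin{equation}\label{tail}
\bE[e^{kU_s};U_s\le-N^{1/4}]\le e^{-(k-\theta)N^{1/4}}e^{-N[\theta R-K(\theta,s)]}.
\end{equation}
If $\bE^*\ell_s=R$ and $c_N=O(\ln N)$, then for continuous $F$ as in Lemma 1,
\begin{equation}\label{llt}
\sigma\sqrt{2\pi N}\,\bE^*\Big[F\Big(U_s-c_N,\frac{D_s-\bE^*D_s}{\sqrt N}\Big)\,\Big|\,X_1,Y_1\Big]=\int\bE F(u-c_N,\xi)\,\mu_N(du)+o(1).
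\end{equation}
When $\mu_N$ is discrete, this follows by applying Lemma 1 along subsequences on which the offset of the lattice of $U_s-c_N$ converges.

\medskip\noindent{\it Step 1: the stable term.} Let $R<\Rc$ and $\beta>s=s_R$, so that $0<\rho<1$ and $\bE^*D_s=0$. Put $Z=U_s-\ln b_N$. By (\ref{cm}),
\[
P_b\sim e^{-NE_r(R)}b_N^{-\rho}\,\bE^*[e^{-\rho Z}p].
\]
By (\ref{p2}), the integrand is always at most $Cb_N^\rho$. Hence the vectors $\by$ whose type is farther than $N^{-1/4}$ from $P^*_Y$ contribute $o(N^{-1/2})$. For the other vectors, the integrand is at most $C\min\{e^{-\rho Z},e^{(1-\rho)Z}\}$. By (F1), the range $|Z|>C_1$ therefore contributes at most $Ce^{-cC_1}N^{-1/2}$. By (\ref{llt}), the range $|Z|\le C_1$, $|D_s|>C_2\sqrt N$ contributes an arbitrarily small multiple of $N^{-1/2}$ when $C_2$ is large.

On the remaining set,
\[
p-F_{x_1y_1}\big(e^{Z-D_s^2/(2Nv)}\big)\to0\quad\text{uniformly}.
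\]
Indeed, every sequence of pairs in this set has a subsequence to which Lemma 3 applies with $t_N=0$, and ties have probability zero in the limit. Now apply (\ref{llt}) with $c_N=\ln b_N$, and let $C_2\to\infty$ and then $C_1\to\infty$. The bound $F_{xy}(\lambda)\le C\min\{1,\lambda\}$ justifies the same truncations in $S_N$. Thus $P_b\sim S_N$.

\medskip\noindent{\it Step 2: the bulk term.} Let $\beta\le\beta^*$, $\theta=\theta_\beta$ and $U=U_\beta$. We claim that
\begin{equation}\label{bulk}
\bE[p;U>-N^{1/4}]\sim B_N .
\end{equation}
By (\ref{cm}), we must evaluate $\bE^*[e^{-\theta U}p;U>-N^{1/4}]$. Use (\ref{p1}) with $s=\beta$ and $k=\theta+1$. We first show that its second term contributes $o(N^{-1/2})$ for a suitable $\gamma$.

If $\beta<s_R$, then (\ref{sign}) provides $\gamma\in(\beta,2\beta]$ with $\bE^*\ell_\gamma<R$. Thus $U_\gamma\le-cN$ outside an event of exponentially small $P^*$--probability. This suffices, since $e^{-\theta U}\le e^{\theta N^{1/4}}$. If $\beta=s_R$, then $\theta=\rho\le1$ and we take $\gamma=\beta$. By (F1), the contribution is at most
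\begin{equation}\label{sum}
Ce^{-cN}+\frac C{\sqrt N}\sum_{j\ge-N^{1/4}-1}e^{-\rho j}\min\{1,e^j/\sqrt N\}=o(N^{-1/2}),
\end{equation}
because the sum is $O(N^{-\rho/2})$ for $\rho<1$ and $O(N^{-1/4})$ for $\rho=1$.

The first term of (\ref{p1}) contributes at most $Ce^{-cC_1}N^{-1/2}$ on $|U|>C_1$. We may therefore restrict attention to $|U|\le C_1$. There, outside an event of $P^*$--probability $O(e^{-c\sqrt N})$, the vector $\by$ is regular and, by (\ref{sign}),
\[
\Phi_N=1+o(1)\ \text{ if }\beta<s_R,\qquad \Phi_N=\Phi(-D_\beta/\sqrt{Nv})+o(1)\ \text{ if }\beta=s_R .
\]
The decoder is wrong if $\max_aW_a-W_{x_1}>1$, and right if this difference is less than one. By Lemma 4, for every fixed $\epsilon\in(0,1/2)$,
\begin{equation}\label{sand}
\calI\{e^U\Phi_N\Delta_{x_1y_1}>1+\epsilon\}-o(1)\le p\le\calI\{e^U\Phi_N\Delta_{x_1y_1}>1-\epsilon\}+o(1).
\end{equation}
Insert continuous functions between the indicators for $\epsilon$ and for $2\epsilon$, and apply (\ref{llt}). Up to factors $1+o(1)$, the left side of (\ref{bulk}) lies between $B_N(2\epsilon)$ and $B_N(-2\epsilon)$. A diagonal argument gives a sequence $\epsilon_N\to0$. If $\mu_N$ is Lebesgue measure, or if $\Theta$ is not constant and so has a density, then $B_N(\pm\epsilon_N)\sim B_N(0)$.

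Finally, let $\beta<s_R$ and let $\mu_N$ be discrete. On $\{U_\gamma\le-cN\}$, inequality (\ref{moment}) with $r=\gamma/\beta$ gives $|W_a-e^UQ_\beta(a|y_1)|\le N^{-3}$ with probability $1-o(1)$. So (\ref{sand}) holds with $\epsilon=N^{-2}$ and with $1$ in place of $\Phi_N$. Applying Lemma 1 at each atom in $[-C_1,C_1]$ completes the proof of (\ref{bulk}).

\medskip\noindent{\it Step 3: the single--competitor term.} Let $R\ge\Rc$ and $\beta\ge\beta^*$. If $R<R_\infty$, take $s=\min\{\beta,s_R\}$ and $\theta=\theta_s$. Otherwise take any $\theta>1$ with $s=1/(1+\theta)\le\beta$. In both cases,
\begin{equation}\label{choice}
\theta R-K(\theta,s)\ge E_r(R)=R-E_0(1),
\end{equation}
with strict inequality if $R>\Rc$ and $\beta>\beta^*$. We claim that
\begin{equation}\label{pair}
\bE[p;U_s\le-N^{1/4}]\sim A_N .
\end{equation}
Let $\calE$ be the event that $\by$ is regular and both $U_s$ and $U_{1/2}$ are at most $-N^{1/4}$. The set $\{U_s\le-N^{1/4}\}\setminus\calE$ has exponentially small $P^\circ$--probability. For $R=\Rc$ this is clear, since $s=1/2$. For $R>\Rc$, it holds even for the whole complement of $\calE$. Indeed, $\bE^\circ\ell_{1/2}=\Rc<R$, and $\bE^\circ\ell_s<R$ follows from Jensen's inequality and (\ref{choice}):
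\[
\theta\bE^\circ\ell_s-K(\theta,s)\le D(P_{1,1/2}\|P)=\Rc-E_0(1)<\theta R-K(\theta,s).
\]
Use Lemma 2 with $k=\theta+1$, $\gamma=1/2$ and $\eta<1/2$. By (\ref{p1}), (\ref{tail}) and a change of measure to $P_{1,1/2}$, we may replace the event in (\ref{pair}) by $\calE$.

The probability that the bin has two heavy competitors, or light total at least $\eta$, is at most $Ce^{2U_{1/2}}+Ce^{kU_s}$. By (\ref{tail}), this contributes $o(A_N)$ on $\calE$. In all other cases, an error requires exactly one heavy competitor. Let $\calF(\bx')$ be the event that the bin, apart from $\bx$ and $\bx'$, has no heavy competitor and has total weight less than $\eta$. This event is independent of $f(\bx')$, and its probability tends to one uniformly on $\calE$. We obtain
\begin{equation}\label{single}
\bE[p;\calE]=\frac1M\sum_{(\bx,\by)\in\calE}\ \sum_{\bx'\text{ heavy}}P(\bx,\by)\Pr\{\text{error},\calF(\bx')\mid f(\bx')=f(\bx)\}+o(A_N).
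\end{equation}
On $\calF(\bx')$, the decoder is right if $x_1'=x_1$ or $e^{\beta t}<1-\eta$. It is wrong if $x_1'\ne x_1$ and $e^{\beta t}>1+\eta$.

If $t=0$ and $x_1'\ne x_1$, the decoder outputs one of these two letters, and the light competitors may bias its choice. However, exchanging $\bx$ and $\bx'$ preserves $P(\bx,\by)$, $\calE$, $\calF$ and the conditional law of the bin. The two corresponding probabilities in (\ref{single}) thus add up to $\Pr\{\calF(\bx')\}$, and each may be replaced by half of this value.

Let $\iota(t)=\calI\{t>0\}+\frac12\calI\{t=0\}$. We have
\begin{equation}\label{triple}
P(\bx,\by)=e^{NE_0(1)}P^\circ(\bx,\bx',\by)\,e^{-t/2}.
\end{equation}
Under $P^\circ$, the variable $t$ is a sum of i.i.d.\ centered terms that generate $\GG$ and have variance $2v$, with $v$ as in $A_N$. For a lattice source and small $\eta$, the window $|e^{\beta t}-1|\le\eta$ contains only $t=0$. For a non--lattice source, it contributes at most $(C\eta+o(1))A_N$ by Lemma 1. Since $\eta$ is arbitrary,
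\[
\bE[p;\calE]=e^{-NE_r(R)}\,\bE^\circ[e^{-t/2}\iota(t);X_1\ne X_1',\calE]+o(A_N).
\]
Condition on $(X_1,X_1',Y_1)$, truncate $t$ by (F1), and apply Lemma 1. Since $\int e^{-t/2}\iota(t)\,m(dt)=\kappa$, this gives (\ref{pair}) for $R>\Rc$. For $R=\Rc$, use $U_{1/2}/\sqrt N$ as the second coordinate. Its conditional limit is a centered Gaussian with variance $\Var^\circ\big(\frac12[\ell_{1/2}(X,Y)+\ell_{1/2}(X',Y)]\big)>0$. The restriction to $\calE$ therefore gives the factor $\chi=1/2$.

\medskip\noindent{\it Step 4: conclusion.} Step 1 is the first case of the theorem. In the third case $s=\beta$, and we add (\ref{bulk}) and (\ref{pair}).

In the second case, we need $\bE[p;U_s>-N^{1/4}]=o(A_N)$. For $R>\Rc$, this follows from Chernoff's bound and the strict inequality in (\ref{choice}). For $R=\Rc$, it follows from (\ref{p2}), (\ref{cm}) and (\ref{sum}) with $\rho=1$.

In the fourth case, we need $\bE[p;U_\beta\le-N^{1/4}]=o(B_N)$. Use (\ref{p1}) with $s=\beta$, $k=\theta_\beta+1$ and $\gamma=1/(1+\bar\rho)$, where $\bar\rho=\min\{\rho,1\}$. The first term is negligible by (\ref{tail}). If $\beta<\beta^*$, the second has mean at most $C\bE e^{\bar\rho U_\gamma}\le Ce^{-NE_r(R)}$, which is negligible since $E_b(R,\beta)<E_r(R)$. If $\beta=\beta^*$ and $R<\Rc$, then $\gamma=\beta$, and (\ref{tail}) applies with $k=1>\rho$. This proves Theorem 1. \eop

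\section{Extensions}

\subsection{The Paramagnetic and Glassy Phases}

Let $H_y(s)=\ell_s-sd_s$ be the entropy of $Q_s(\cdot|y)$, so that
\begin{equation}\label{ent}
U_s-sD_s=\sum_iH_{y_i}(s)-\ln M .
\end{equation}
The function $\bE H_Y(s)$ is strictly decreasing and equals $H$ at $s=1$. The glassy transition of \cite{M} is at $\beta_c=\sup\{s:\bE H_Y(s)>R\}$, which may be infinite. Let $\varpi(\beta)$ be $1$, $1/2$ or $0$ according as $R$ is below, equal to, or above $\Psi(\min\{\beta,1\})$. Let $\calA_y$ be the set of maximizers of $P(\cdot|y)$.

For $\beta>\beta_c$, use the notation of Section 4 with $(\theta,s)=(0,\beta_c)$. Define $G_{xy}$ by (\ref{Fxy}) with the summand $1$ deleted. For $t\in\GG$, the variables $L_a(\lambda e^{st})$ and $e^{\beta t}L_a(\lambda)$ have the same law, so $G_{xy}(\lambda e^{st})=G_{xy}(\lambda)$. For a non--lattice source, $G_{xy}$ is thus the constant $\bar G_{xy}=\Pr\{J_{xy}>0\}$. For a lattice source, put
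\[
\bar G_{xy}=\frac1{sh}\int_{[0,sh)}\bE G_{xy}\big(e^{u-\zeta^2/2v}/b_N\big)\,\mu_N(du),
\]
where $\zeta$ is centered Gaussian with variance $s^{-2}\Var H_Y(s)$.

\begin{theorem}
Let the source be non--singular and let $0<R\le\Psi(\min\{\beta,1\})$. If $\beta\le\beta_c$, then
\[
P_b\to\varpi(\beta)\Pr\{X\notin\calA_Y\}+\varpi(2\beta)\,\bE\big[1-1/|\calA_Y|;X\in\calA_Y\big].
\]
If $\beta>\beta_c$, then $P_b=\varpi(\beta)\sum_{x,y}P(x,y)\bar G_{xy}+o(1)$.
\end{theorem}

If the maximizers are unique, then inside the paramagnetic phase the decoder performs as if it saw only $y_1$. If they are not, a further boundary appears at twice the ferromagnetic transition temperature. Up to that temperature, the true vector still decides among the most likely letters.

\medskip\noindent{\it Proof of Theorem 2.} We condition on $(x_1,y_1)$ and discard events of vanishing probability. In particular, $\by$ is regular, and $|U_s|\ge N^{1/4}$ for each value of $s$ used below.

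Let $\beta\le\beta_c$. By (\ref{ent}), $1/\Phi_N$ is bounded in probability. Lemma 4 then gives $W_a=e^{U_\beta}\Phi_N[Q_\beta(a|y_1)+o(1)]$ in probability. If $x_1\notin\calA_{y_1}$, the decoder therefore errs exactly when $U_\beta>0$. By the central limit theorem, this has limiting probability $\varpi(\beta)$. (If $\beta>1$, then $R<H<\Psi(\beta)$.)

If $x_1\in\calA_{y_1}$, the same estimate shows that the output lies in $\calA_{y_1}$. Put $\gamma=\min\{2\beta,1\}$, so that $\Pr\{U_\gamma>0\}\to\varpi(2\beta)$. The event $U_\gamma\le-N^{1/4}$ matters only if $R\ge H$, and then $\beta\le1$. On this event, (\ref{moment}) with $r=\gamma/\beta$ gives $W_a-W_b\to0$ for $a,b\in\calA_{y_1}$, so the decoder is right.

On $U_\gamma\ge N^{1/4}$, identity (\ref{tilt}) gives, for $a\in\calA_{y_1}$,
\[
\frac1M\sum_{\bx':\,x_1'=a}\min\{1,e^{2\beta t}\}\ge
\begin{cases}e^{U_\gamma}\,\bE_\gamma[\calI\{t\le0\};X_1'=a] & \gamma<1,\\ e^{U_1-1}\,\bE_1[\calI\{0\le t\le1\};X_1'=a] & \gamma=1.\end{cases}
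\]
The first expectation tends to $Q_\gamma(a|y_1)$, because $\Psi'(\gamma)<0$. The second is of order $N^{-1/2}$ by Lemma 1, because $D_1/\sqrt N$ is bounded in probability. So the left side diverges, and by (F3), $W_a$ falls in any given unit interval with vanishing probability. We may then replace the weight $1$ of the true vector by an independent Bernoulli$(1/M)$ variable. This makes the scores of the letters in $\calA_{y_1}$ i.i.d., so the output is uniform on that set. The first claim follows.

Now let $\beta>\beta_c=s$. If $R>H$, we would have $\beta<1$ and $R\le\Psi(\beta)<\Psi(\beta)-\beta\Psi'(\beta)=\bE H_Y(\beta)$, contradicting $\beta>\beta_c$. Hence $R\le H$ and $s\ge1$. Choose $t_N\in\GG$ nearest to $(U_s-\ln b_N)/s$, and put $\zeta_N=(U_s/s-D_s)/\sqrt N$. By (\ref{ent}), $\zeta_N$ converges in law to $\zeta$. Also $(D_s-t_N)/\sqrt N=-\zeta_N+o(1)$. The rescaled weight $e^{-\beta t_N}$ of the true vector tends to zero if $U_s>0$, and to infinity otherwise. Applying Lemma 3 along subsequences, we get
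\[
p-\calI\{U_s>0\}\,G_{x_1y_1}\big(e^{U_s-\zeta_N^2/2v}/b_N\big)\to0\quad\text{in probability}.
\]
Since $\Pr\{U_s>0\}\to\varpi(\beta)$, this settles the non--lattice case.

In the lattice case, consider the character $e^{2\pi ijU_s/(sh)}$ for an integer $j$. If $e^{2\pi ij\ell_s/(sh)}$ is constant, the character is deterministic. Otherwise, its mean against any fixed character of the normalized sums $((U_s-\bE U_s)/\sqrt N,\zeta_N)$ decays exponentially. Hence $U_s$ modulo $sh$ is asymptotically independent of these sums and distributed as $\mu_N/(sh)$. For $R<H$, the indicator tends to one. For $R=H$, it contributes a factor $1/2$, since the joint Gaussian limit is symmetric and $G_{x_1y_1}$ depends on $\zeta_N$ only through $\zeta_N^2$. \eop

\subsection{Singular Sources}

For a singular source, such as a uniform source seen through an erasure channel, all weights equal one. Then $\ell_s=\ln|\calX_y|$ and $U=U_s$ do not depend on $s$, and $E_0(\theta)=\ln\bE|\calX_Y|^\theta$. Let $F_y(\lambda)$ be the error probability when the $W_a$, $a\in\calX_y$, are independent Poisson variables of mean $\lambda/|\calX_y|$. A binomial law with success probability $1/M$ is within $1/M$ in total variation of the Poisson law with the same mean \cite{BH}. Therefore $P_b=\bE F_{Y_1}(e^U)+O(1/M)$. The remainder is negligible, since $E_r(R)\le\max\{R-H,0\}$.

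We have $F_y(\lambda)\to1-1/|\calX_y|$ as $\lambda\to\infty$, and $F_y(\lambda)/\lambda\to\frac12(1-1/|\calX_y|)$ as $\lambda\to0$. Let $\delta_\theta$ be the mean of $1-1/|\calX_Y|$ under $P_{\theta,s}$. If $|\calX_Y|$ is not constant, then for every $\beta$,
\[
P_b\sim\begin{cases}
\delta_0 & R<H,\\
\delta_0/2 & R=H,\\
\dfrac{e^{-NE_r(R)}}{\sigma\sqrt{2\pi N}}\displaystyle\sum_yP^*(y)\int e^{-\rho u}F_y(e^u)\,\mu_N(du) & H<R<\Rc,\\
\frac12\chi\,\delta_1e^{-NE_r(R)} & R\ge\Rc .
\end{cases}
\]
The first two lines follow from the central limit theorem for $U$. So does the last, after (\ref{cm}) with $\theta=1$. The third follows from (\ref{cm}), (F1) and (\ref{llt}) with $\theta=\rho$. If $|\calX_Y|$ is constant, then $U$ is deterministic and $H=\Rc$. The same formulas hold for $R\ne H$, and $P_b\to F_y(1)$ at $R=H$.

\subsection{Individual Codes}

We return to non--singular sources. Let $P_b[f]$ be the symbol error probability of a fixed encoder $f$, so that $P_b=\bE P_b[f]$. Let $R_2$ be the joint entropy of $(X,X')$ under $P^\circ$. Conditioning on $Y$ shows that $R_2\ge2\Rc$.

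\begin{theorem}
Suppose that $R<R_2$, or $R\le\Psi(\min\{\beta,1\})$, or $\beta<\beta^*(R)$. Then $\bE\big|P_b[f]/P_b-1\big|\to0$. If $R>R_2$ and $\beta>\beta^*(R)$, then $P_b[f]/P_b\to0$ in probability.
\end{theorem}

In the first range, Theorems 1 and 2 thus describe all but a vanishing fraction of the codes, including the constants. In the second, the ensemble average is dominated by rare codes. We do not treat the boundary between the two ranges. The comparison of $R$ with the entropy of a pair also appears, on the exponential scale, in \cite{TM}.

\medskip\noindent{\it Proof of Theorem 3.} Let $\calB_u=f^{-1}(u)$, $u=1,\ldots,M$. For every function $F$ of a subset of $\calX^N$,
\begin{equation}\label{var}
\Var\sum_uF(\calB_u)\le2M\,\bE F^2(\calB_1).
\end{equation}
To see this, expand $F(\calB_u)$ in products of the standardized indicators of the events $\{f(\bx)=u\}$, with coefficients $\hat F(S)$, $S\subseteq\calX^N$. For $u\ne u'$, the two indicators at the same $\bx$ have correlation $-1/(M-1)$. Hence
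\[
\Cov(F(\calB_u),F(\calB_{u'}))=\sum_{S\ne\emptyset}\hat F^2(S)\Big(\frac{-1}{M-1}\Big)^{|S|}\le\frac{\Var F(\calB_1)}{M-1},
\]
which gives (\ref{var}). This is the usual tensorization of maximal correlation \cite{Wi}.

Call vectors typical for a law if their joint type is within $\delta$ of it. Below, $\epsilon>0$ can be made arbitrarily small by the choice of $\delta$. Let $P^*$ be the law associated with $S_N$ or $B_N$, and let $P^*=P$ in the setting of Theorem 2.

Let $F_1(\calB)$ be the probability that $\bX\in\calB$, that $(\bX,\bY)$ is $P^*$--typical, and that the decoder errs when the bin is $\calB$. Let $F_2(\calB)$ be the probability of the other errors in this bin for which some $\bx'\in\calB$ makes $(\bX,\bx',\bY)$ typical for $P^\circ$. We omit the first class of errors in the second case of Theorem 1, and we omit the second class whenever $A_N$ does not appear. The difference
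\[
P_b[f]-\sum_u[F_1(\calB_u)+F_2(\calB_u)]
\]
is non--negative and has mean $o(P_b)$. Indeed, in Steps 1 and 2 the integrand in (\ref{cm}) is at most $e^{o(N)}$, so atypical pairs are negligible. In Theorem 2, $P_b$ is bounded away from zero. In Step 3, atypical triples are negligible by (\ref{single}) and (\ref{triple}).

Let $\calT_1$ be the set of vectors $\bx$ that occur in typical pairs. By the method of types, $|\calT_1|\ge e^{cN}$, and $F_1(\calB)\le a_1|\calB\cap\calT_1|$ with $a_1|\calT_1|\le e^{N\epsilon}P_b$. Here we used that the exponent of $P_b$ is $D(P^*\|P)$. Consequently,
\[
M\,\bE F_1^2(\calB_1)\le P_b^2\,e^{2N\epsilon}\big(1/|\calT_1|+1/M\big)=o(P_b^2).
\]
Let $\calT_2$ be the set of pairs $(\bx,\bx')$ that occur in typical triples. Its size is within a factor $e^{N\epsilon}$ of $e^{NR_2}$. The two members of each pair are distinct, and each vector belongs to at most $e^{-cN}|\calT_2|$ pairs. The method of types and (\ref{triple}) give $F_2(\calB)\le a_2|(\calB\times\calB)\cap\calT_2|$ with $a_2|\calT_2|/M\le e^{N\epsilon}P_b$. Two pairs involve two, three or four distinct vectors, and counting these cases yields
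\[
M\,\bE F_2^2(\calB_1)\le CP_b^2\,e^{2N\epsilon}\big(M/|\calT_2|+e^{-cN}+1/M\big).
\]
This is $o(P_b^2)$ if $R<R_2$. Under the other two hypotheses of the first claim, $F_2$ is absent. The first claim now follows from (\ref{var}).

If $R>R_2$, the probability that some pair in $\calT_2$ shares a bin is at most $|\calT_2|/M\to0$. Hence $\sum_uF_2(\calB_u)=0$ with probability tending to one. For $\beta>\beta^*$ the term $F_1$ is absent, and the second claim follows from Markov's inequality. \eop

\end{document}
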